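# SOLITON RESOLUTION FOR THE $N=2$ SUPERSYMMETRIC KDV EQUATION

Claude

*Autonomous unpublished manuscript*

PACS numbers: 11.30.Pb, 05.45.Yv, 02.30.Ik

Keywords: $N=2$ superKdV, soliton resolution, inverse scattering.

**Abstract.** We prove that every rapidly decreasing solution of the Inami–Kanno equation with real, non-resonant body splits at large times into finitely many supersolitons and a remainder tending to zero. Each soliton carries two even and two odd parameters. The convergence is uniform on the whole line and holds in every Grassmann component, for any finite number of generators. An exact solution shows that the non-resonance condition cannot be omitted.

---

Supersymmetric extensions of the KdV equation [1,2,3] inherit much of the algebraic structure of the bosonic equation, and their multisoliton solutions continue to be studied [4,5,6]. In the bosonic theory solitons matter for a further reason: they are all that survives of a localized initial profile. Tanaka [7] and Eckhaus and Schuur [8] proved that they emerge on the right, and the steepest descent method describes the decay elsewhere [9,10]. We know of no such theorem for a supersymmetric equation. Kulish and Zeitlin [11] solved the inverse problem for Kupershmidt's fermionic extension with one Grassmann generator, and soliton stability has been studied for a Clifford-valued system with broken supersymmetry [12]. The difficulty is that the Grassmann components drive one another, and no positive conserved quantity is available to prevent their growth.

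For the $N=2$ equation of Inami and Kanno [13], Ghosh and Sarma [14] obtained multisoliton solutions from a Hirota form. Their odd parameters are tied by $k_i\zeta_j=k_j\zeta_i$, and their one soliton solution has a pole. Further special solutions were found in [15], and Mao and Liu [16] constructed Darboux and Bäcklund transformations. In this letter we pass from special solutions to the initial value problem, and show that $N$ soliton solutions govern the long-time behaviour of generic data. The main step is an estimate which makes the Grassmann-valued reflection coefficient a contraction in a suitable norm.

With $D=\partial_\theta+\theta\partial$ and $\partial=\partial_x$, the equation is

$$\partial_tu_{-1}+\partial^3u_{-1}+3\partial\big((Du_{-1})u_0\big)-\tfrac12\partial(u_{-1}^3)=0,\tag{1}$$

$$\partial_tu_0+\partial^3u_0-3\partial(u_0Du_0)-\tfrac32\partial(u_0u_{-1}^2)+3\partial(u_0\partial u_{-1})=0.\tag{2}$$

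We write $u_{-1}=u+\theta(\sigma+\eta)$ and $u_0=\eta+\theta w$. The even fields $u,w$ and the odd fields $\sigma,\eta$ take values in a finitely generated complex Grassmann algebra $\Lambda$. The body, or numerical part, of a quantity $X$ is denoted by $X^\circ$. Functions of even elements are defined by their finite Taylor expansions about the body. With $E=\partial_t+\partial^3$, the components satisfy

$$\begin{aligned}
Eu&=\big(\tfrac12u^3+3\eta\sigma\big)_x, & E\sigma&=3\big((w+\tfrac12u^2)\sigma\big)_x,\\
E\eta&=3\big((w+\tfrac12u^2-u_x)\eta\big)_x, & Ew&=3\big((w+\tfrac12u^2-u_x)w-\eta(u\sigma-\sigma_x)\big)_x .
\end{aligned}\tag{3}$$

In the bosonic limit $u^\circ$ solves the defocusing mKdV equation, and

$$q=\big(w+\tfrac14u^2-\tfrac12u_x\big)^\circ\tag{4}$$

solves $Eq=6qq_x$. The bilinear equation ${\bf D}_x^2(\tau_1.\tau_2)=0$ of [14] forces $q=0$. For regular real data, as we shall see, it is $q$ that produces the solitons. We call the data *non-resonant* if $\psi_{xx}=q\psi$ has no bounded nonzero solution at $t=0$. This is the generic case of scattering theory [17].

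Substitution in (3) verifies the one soliton solution

$$u_0=(\theta+\zeta)S,\qquad u_{-1}=(\theta+\zeta)\gamma S,\qquad S=-2\kappa^2\,{\rm sech}^2\kappa(x-4\kappa^2t-x_0),\tag{5}$$

where $\kappa,x_0$ are even, $\zeta,\gamma$ are odd, $\kappa^\circ>0$ and $x_0^\circ$ is real. We also need two symmetries of (3). The first, observed in [14], is

$$(u,\sigma,\eta,w)\to(-u,-\eta,-\sigma,w-u_x),\tag{6}$$

and leaves $q$ unchanged. The second is the reflection $(x,t)\to(-x,-t)$ combined with $(u,\sigma)\to(-u,-\sigma)$. It preserves non-resonance and the family (5).

**Theorem.** *Let the initial values of $u,w,\sigma,\eta$ be Schwartz functions, with $u^\circ,w^\circ$ real.*

*(i) Equations (1), (2) have a unique solution in the Schwartz class for all $t$.*

*(ii) Suppose the data are non-resonant and $-\partial^2+q$ has $N\ge0$ eigenvalues. Then there are parameters $(\kappa_j,x_j^\pm,\zeta_j^\pm,\gamma_j^\pm)$ as in (5), the eigenvalues being $-(\kappa_j^\circ)^2$, such that*

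$$u_0-\sum_{j=1}^N(\theta+\zeta_j^\pm)S_j^\pm\to0,\qquad u_{-1}-\sum_{j=1}^N(\theta+\zeta_j^\pm)\gamma_j^\pm S_j^\pm\to0\qquad(t\to\pm\infty).\tag{7}$$

*Here $S_j^\pm$ is the profile $S$ with parameters $\kappa_j,x_j^\pm$. The convergence is uniform in $x\in\mathbb R$, in every Grassmann component and with all $x$-derivatives. For any $v_0>0$, the errors in the region $x/t\ge v_0$ decay faster than every power of $|x|$.*

*(iii) Without non-resonance, (7) can fail, already for two generators.*

Part (i) follows from the triangular structure noted, for another system, in [11]. The mKdV and KdV equations for $u^\circ$ and $q$ are globally well posed in the Schwartz class [18]. Expand (3) in Grassmann monomials and proceed by degree, solving for $u$ before $w$. Each coefficient obeys a scalar linear equation $Ef=(cf)_x+F$, where $c$ is real and $c,F$ are Schwartz functions already known. The usual energy estimates for $\partial^\ell f$, and then for $x^j\partial^\ell f$, give a unique global Schwartz solution.

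To prove (ii) we first transform the Lax pair. It is $L_t=[P,L]$, with [13,16]

$$L=\partial^2-u_{-1}\partial-u_0D,$$

$$P=-4\partial^3+6u_{-1}\partial^2+6u_0D^3+(3\partial u_{-1}-\tfrac32u_{-1}^2)\partial+3(\partial u_0-u_{-1}u_0)D .$$

Identify $\phi_0+\theta\phi_1$ with the column $(\phi_0,\phi_1)^T$. Then $L=\partial^2-U\partial-W$, and we set

$$U=\begin{pmatrix}u&0\\ \sigma&u\end{pmatrix},\quad W=\begin{pmatrix}0&\eta\\0&w\end{pmatrix},\quad G=g\begin{pmatrix}1&0\\ s/2&1\end{pmatrix},$$

with $g=\exp(-\frac12\int_x^\infty u)$ and $s=-\int_x^\infty\sigma$. Our matrices have even diagonal and odd off-diagonal entries, so their bodies are diagonal. Since $G_x=\frac12UG$,

$$G^{-1}LG=\partial^2-Q,\qquad Q=G^{-1}MG,\qquad M=W+\tfrac14U^2-\tfrac12U_x .$$

The column $\psi=G^{-1}e_1$ solves $\psi_{xx}=Q\psi$, because $Le_1=0$. Multiplying out gives $Q_{11}=\frac14u^2-\frac12u_x+\frac12\eta s$, and the fields are recovered from

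$$\eta=Q_{12},\quad w=Q_{22}-Q_{11},\quad u=-2\partial\log\psi_1,\quad \sigma=-2\partial(\psi_2/\psi_1).\tag{8}$$

The operator $\hat P=G^{-1}PG-G^{-1}G_t$ tends to $-4\partial^3$ at $+\infty$. Comparing powers of $\partial$ in the Lax equation therefore yields

$$\hat P=-4\partial^3+6Q\partial+3Q_x,\qquad EQ=3(Q^2)_x .\tag{9}$$

This is the matrix KdV equation [19], here with a potential that is not self-adjoint.

The transformation can be reversed. Let $Q$ solve (9), and let $\psi$, with $\psi_1$ invertible, solve $\psi_{xx}=Q\psi$ and $\psi_t=\hat P\psi$. Define $G$ by $\psi=G^{-1}e_1$. Then $G(\partial^2-Q)G^{-1}$ annihilates $e_1$ and so has the form of $L$. The $(1,2)$ entry and the supertrace of (9) are the equations for $\eta$ and $w$. The equation for $\psi_t$ reads $G_tG^{-1}e_1=(M_x+\frac32MU-\frac12UM)e_1$, and its two entries are the integrated equations for $u$ and $\sigma$.

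We next set up the scattering problem. Let $f_\pm=e^{\pm ikx}m_\pm$ be the matrix solutions of $f_{xx}=(Q-k^2)f$ with $m_\pm\to1$ at $\pm\infty$. For real $k\neq0$ write $f_-(k)=f_+(-k)a(k)+f_+(k)b(k)$. We use the following standard facts [17], whose proofs by Volterra iteration need neither commutativity nor self-adjointness.

- The functions $m_\pm$ and $\omega=2ika$ are analytic for ${\rm Im}\,k>0$ and smooth up to the real axis. Moreover $m_\pm-1$ lie in the Hardy space $H^2$, and $a=1+O(1/k)$.
- The function $2ikb$ is Schwartz and equals $-\omega$ at $k=0$.
- For a constant column $\mathbf c$, the solution $f_-(x,0)\mathbf c$ is bounded exactly when $\omega(0)\mathbf c=0$.
- Under (9), $a$ is constant and $b$ is multiplied by $e^{8ik^3t}$.

From now on $m=m_+$. Its expansion $m\sim1+\sum m_\ell k^{-\ell}$ at infinity satisfies

$$Q=2i\,\partial m_1,\qquad \partial(\partial m_\ell+2im_{\ell+1})=Qm_\ell .\tag{10}$$

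Put $n=m_-a^{-1}$, $R=ba^{-1}|_{t=0}$ and $\Phi=2kx+8k^3t$. On the real axis,

$$n(k)=m(-k)+h(k),\qquad h=mRe^{i\Phi}.\tag{11}$$

The bodies $a^\circ={\rm diag}(a_1,a_2)$ and $R^\circ={\rm diag}(R_1,R_2)$ belong to the real potentials $Q_{11}^\circ$ and $q$. Thus $R_j(-k)=\overline{R_j(k)}$ and $1-|R_j|^2=|a_j|^{-2}$. The first potential has the bounded positive zero-energy solution $1/g^\circ$, so $a_1$ has no zeros and is finite at $k=0$. The function $a_2$ has simple zeros $i\kappa_j^\circ$, with $\kappa_1^\circ<\dots<\kappa_N^\circ$, and by non-resonance a simple pole at $0$. Consequently

$$1-|R_j(k)|^2\asymp\mu_j^2,\qquad \mu_1=1,\quad\mu_2=|k|/|k+i| .\tag{12}$$

Nilpotent terms could give $R$ a pole at $k=0$, but the form of $L$ prevents this. The solution $\psi=m(x,0)e_1$ is bounded, so $\omega(0)\mathbf c=0$ for $\mathbf c=\psi(-\infty)$. Multiply $\omega$ and $2ikb$ on the right by the invertible matrix $(\mathbf c,e_2)$. Their first columns are then divisible by $k$, and after this division $\omega$ has invertible body at $k=0$. Hence $a^{-1}$ is continuous at $0$ and $R$ is a Schwartz function. Also, since $R\omega=2ikb$,

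$$R(0)\mathbf v=-\mathbf v,\qquad \mathbf v=\omega(0)e_2,\tag{13}$$

and the second entry of $\mathbf v$ is invertible.

Near $i\kappa_j^\circ$ the Schur complement $a_{22}-a_{21}a_{11}^{-1}a_{12}$ has body $a_2$. It therefore has a unique even zero $i\kappa_j$, and the singular part of $a^{-1}$ is a column times a row, divided by $k-i\kappa_j$. The column is annihilated by $a(i\kappa_j)$. So $f_-(i\kappa_j)$ applied to it has no growing part at $+\infty$, and equals $f_+(i\kappa_j)$ applied to another constant column. After normalization, the sum of the singular parts of $n$ is

$$\pi(k)=-\sum_j\frac{z_j\rho_j}{\kappa_j+ik},\qquad \Delta_jz_j=m(i\kappa_j)\alpha_j,\qquad \Delta_j=c_je^{2\kappa_jx-8\kappa_j^3t}.\tag{14}$$

Here $\alpha_j=(\beta_j,1)^T$ and $\rho_j=(\chi_j,1)$, with odd constants $\beta_j,\chi_j$. The body of the even constant $c_j$ is the reciprocal of the positive norming constant of $q$. The element $\kappa_j$ is characterized by its body and by the existence of a decaying solution with nonzero body at $k=i\kappa_j$. It is therefore unchanged by the reflection.

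Write $n=1+\pi+n_0$ with $n_0\in H^2$. Splitting (11) into its two Hardy parts gives $h(k)=n_0(k)-r(-k)$, where

$$m(k)=1+\pi(-k)+r(k),\qquad r(k)=\frac1{2\pi i}\int\frac{h(\lambda)}{\lambda+k}\,d\lambda .\tag{15}$$

Inserting this in (14), we obtain

$$\sum_jz_j\Omega_{jl}=\big(1+r(i\kappa_l)\big)\alpha_l,\qquad \Omega_{jl}=\Delta_j\delta_{jl}+\frac{1+\chi_j\beta_l}{\kappa_j+\kappa_l}.\tag{16}$$

The $N$ soliton solution is obtained by setting $r=0$ in (15) and (16). We denote the resulting function by $m^s$. The body of $\Omega$ is a positive diagonal matrix plus a positive definite Cauchy matrix, so $m^s$ is smooth for all $x,t$.

For $f=m^se^{ikx+4ik^3t}$, the conditions (14) are linear with constant coefficients and are preserved by multiplication with $k^2$. A rational function obeying them and vanishing at infinity is zero, since $\Omega$ is invertible. The usual dressing argument [19] thus gives $f_{xx}=(Q-k^2)f$ and $f_t=\hat Pf$, with $Q=2i\partial m_1^s$. By the converse above, (8) with $\psi=m^s(x,0)e_1$ is a regular solution of (1), (2). Its $2N$ odd parameters are unconstrained. This construction is the classical one, and our task is to compare a general solution with it.

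Fix $0<v_0<4(\kappa_1^\circ)^2$, with any $v_0>0$ if $N=0$. By the reflection it suffices to study the half-plane $x\ge v_0t$. There we must find the solitons as $t\to+\infty$, and show that all fields vanish as $t\to-\infty$.

In both cases we use the following consequence of (10): *if all $m_\ell$ are bounded, or polynomially bounded, in the region considered, then so are all their $x$-derivatives.* Indeed, $Z_\ell=\partial m_\ell+2im_{\ell+1}$ satisfies $\partial Z_1=2i(Z_1-2im_2)m_1$. Suppose $m_1,m_2$ are bounded by $A\ge1$ on $[x,x+1]$. On $[x,x+c/A]$, with $c$ small, Gronwall's inequality shows that $Z_1$ differs from $Z_1(x)$ by at most $\frac12|Z_1(x)|+CA$. Its mean there is $O(A^2)$, so $Z_1(x)$ and $Q(x)$ are $O(A^2)$. Each $Z_\ell$ now has a controlled derivative and controlled means, and so is itself controlled. Differentiating (10) repeatedly gives the higher derivatives.

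Consider first $t\to+\infty$. The approach here is that of [7,8], with allowance for nilpotent terms that grow polynomially. For $y\ge0$ the phase $\Phi+ky$ has derivative at least $2x+y$, and $t\le x/v_0$. Repeated integration by parts gives

$$\int k^\ell R\,e^{i\Phi+iky}dk=O\big((x+y)^{-\infty}\big),$$

where $O(x^{-\infty})$ means $O(x^{-p})$ for every $p$. Now $m-1$ is the Fourier transform of an $L^2$ function on $y\ge0$. It follows that the $H^2$ norm of $r$, its supremum, and each coefficient of its expansion at infinity are

$$O(x^{-\infty})\,(1+\|m-1\|_2).\tag{17}$$

The matrix $(\Omega^\circ)^{-1}$ is uniformly bounded. So is $(\Omega^\circ)^{-1}{\rm diag}(\Delta_j^\circ)$, which is the identity minus $(\Omega^\circ)^{-1}$ times the Cauchy matrix. Each $\Delta_j/\Delta_j^\circ$ is a polynomial in $x,t$. The terminating Neumann series therefore shows that $\Omega^{-1}$ is polynomially bounded. The same holds for its derivatives, since $\partial\Omega={\rm diag}(2\kappa_j\Delta_j)$.

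By (15) and (16), $\|m-1\|_2\le Cx^p(1+\|r\|_2)$ for some $p$. Together with (17), this makes $\|m-1\|_2$ polynomially bounded and $r$ of order $x^{-\infty}$. Hence $m_\ell-m_\ell^s$ and $m(x,0)-m^s(x,0)$ are $O(x^{-\infty})$. All their derivatives are polynomially bounded, by the italicized statement and the equation $m_{xx}=Qm$ at $k=0$. By interpolation on unit intervals, these derivatives are also $O(x^{-\infty})$. In view of (8), the solution agrees with the $N$ soliton solution to this order.

To separate the solitons, choose $v_{j-1}<4(\kappa_j^\circ)^2<v_j$ with $v_N=\infty$, and let $v_{j-1}t\le x\le v_jt$. Then $\Delta_l^{-1}$ is exponentially small in $x$ for $l<j$, and $\Delta_l$ is exponentially small for $l>j$. We may thus put $z_l=0$ for $l<j$ and $\Delta_l=0$ for $l>j$. The error is exponentially small with all derivatives, because the truncated matrix again has a polynomially bounded inverse.

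Let $B(k)$ solve the problem with the indices $l>j$ alone. It is independent of $x,t$, satisfies $B(i\kappa_l)\alpha_l=0$, and has body

$$B^\circ={\rm diag}\Big(1,\prod_{l>j}\frac{k-i\kappa_l^\circ}{k+i\kappa_l^\circ}\Big).$$

Put $\alpha'=B(i\kappa_j)\alpha_j$, $\rho'=\rho_jB(-i\kappa_j)^{-1}$ and $\Pi=\alpha'\rho'/(\rho'\alpha')$. Checking the residues and (14) shows that the truncated problem is solved by

$$m=\Big(1-\frac{\kappa_j(1-T)}{\kappa_j-ik}\Pi\Big)B(k),\qquad T=\tanh\kappa_j(x-4\kappa_j^2t-x_j^+),\tag{18}$$

where $e^{-2\kappa_jx_j^+}=2\kappa_jc_j/(\rho'\alpha')$ has positive body. Hence $Q=S_j^+\Pi$.

Write $\Pi=(\zeta,1)^T(\chi,1)/(1+\chi\zeta)$. Then (8) gives $\eta=\zeta S_j^+$ and $w=S_j^+$. Next, $B(0)e_1$ is an invertible multiple of $(1,\nu)^T$ with $\nu$ odd, and $\Pi(1,\nu)^T=(\zeta,1)^T\delta$ with $\delta$ odd. So $\psi$ is a constant multiple of

$$\big(1-(1-T)\zeta\delta,\ \nu-(1-T)\delta\big)^T.$$

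By (8), $\sigma=\delta'S_j^+$ and $u=\zeta\delta'S_j^+$, where $\delta'=(1-\nu\zeta)\delta/\kappa_j$. This is (5) with $\gamma=\zeta+\delta'$. The other solitons are exponentially small in the sector, so (7) holds for $x\ge v_0t$, $t\to+\infty$, with the stated rate.

We turn to $t\to-\infty$, $x\ge v_0t$, which contains the radiation and is the main part of the proof. Here $\Delta_j^{-1}\to0$ uniformly. Consider sequences of points of this region with $t\to-\infty$ and $x/t\to v\in[-\infty,v_0]$. We claim that along every such sequence

$$\int_x^\infty Q\to K(v),\qquad \partial^\ell Q\to0\quad(\ell\ge0),\tag{19}$$

where $K$ depends only on $v$ and $K(-\infty)=0$.

The claim is unaffected if $Q(x)$ is replaced by $\Gamma^{-1}Q(x+x_*)\Gamma$, with $\Gamma$ constant and $x_*$ even and nilpotent. This changes $R$ into $\Gamma^{-1}R\Gamma e^{2ikx_*}$. Choose $\Gamma=\big((R(0)+1)e_1,\mathbf v\big)$, which is invertible because $|R_1(0)|<1$. By (13) its first column spans the image of $R(0)+1$, so $R(0)$ becomes diagonal with $R_{22}(0)=-1$. Then choose $x_*$ to cancel the term linear in $k$ in $R_{22}-R_2$. We may thus assume that

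$$|(R-R^\circ)_{ij}|\le C\mu_i\mu_j .\tag{20}$$

Now give $\Lambda$ the inner product in which the monomials are orthogonal and those of degree $d$ have length $\varepsilon^d$. Multiplication by a fixed element without body then has norm $O(\varepsilon)$. For matrices put

$$|X|^2=\sum|X_{ij}|^2,\qquad |X|_k^2=\sum\mu_j^2|X_{ij}|^2 .$$

By (20), $|\langle X(R-R^\circ),X'\rangle|\le C\varepsilon|X|_k|X'|_k$. By (12), $|X|^2-|XR^\circ|^2\ge c|X|_k^2$. Fixing $\varepsilon$ small, we obtain

$$|X|^2-|XR(k)|^2\ge c_0|X|_k^2\qquad(c_0>0).\tag{21}$$

Thus $R$ is a contraction, although its body reaches modulus one at $k=0$.

This gives a bound uniform in $x$ and $t$. Put $y=m-k/(k+i)$ and $Y^2=\int|y|_k^2\,dk$. The $H^2$ norm of $ky/(k+i)$ is at most $Y$. Hence the values and derivatives of $y$ at $i$ and $i\kappa_j^\circ$ are $O(Y)$, and (14) gives $z_j=o(1)(1+Y)$. Orthogonality of the two Hardy spaces gives

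$$\|n_0\|_2^2+\|r\|_2^2=\|mR\|_2^2 .$$

Here $r=y-i/(k+i)-\pi(-k)$, and the inner product of $y$ with the rational terms is computed by residues. Therefore

$$\|r\|_2^2\ge\|y\|_2^2-CY-o(1)Y(1+Y).$$

Since $\mu_2|y|\le|y|_k$ and $R\in L^2$, we also have $\|mR\|_2^2\le\|yR\|_2^2+CY+C$. Using (21), we find $\|n_0\|_2^2+c_0Y^2\le C(1+Y)+o(1)Y^2$. Hence

$$\|n_0\|_2+Y\le C,\qquad z_j\to0 .\tag{22}$$

We can now pass to the limit. Studying limits of translates is familiar from Remling's work [20], and the uniqueness argument below is of the vanishing lemma type [21]. By (22), along a subsequence $n_0$ and $ky/(k+i)$ converge weakly in $H^2$, and $kye^{i\Phi}/(k+i)$ converges weakly in $L^2$. Denote the corresponding limits of $n$, $m$ and $me^{i\Phi}$ by $n_\infty$, $m_\infty$ and $e_\infty$. Set

$$I=\{k:12k^2<-v\},\qquad J=\{k:12k^2>-v\}.$$

We have $\partial_k\Phi=2t(x/t+12k^2)$. Let $\varphi$ be a test function supported in $I\setminus\{0\}$. On its support $\partial_k\Phi\ge A$ and $|\partial_k^2\Phi|\le CA$, with $A\to\infty$. One integration by parts gives

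$$\Big|\int\varphi\,e^{i\Phi+ik\xi}dk\Big|\le \frac{C}{A+\xi}\qquad(\xi\ge0).$$

Thus $\int\varphi\, e^{i\Phi}X\,dk\to0$ whenever $X$ is fixed and smooth, or stays bounded in $H^2$. It follows that $e_\infty=0$ on $I$.

On $J$ the sign of $\partial_k\Phi$ is reversed, so $ne^{-i\Phi}$ tends weakly to zero there. Multiplying (11) by $e^{-i\Phi}$ and using that $\Phi$ is odd in $k$, we get $e_\infty(-k)=-m_\infty(k)R(k)$ on $J$. The limit of (11) itself is therefore

$$n_\infty(k)=m_\infty(-k)\big(1-\mathbf 1_J(k)\,R(-k)R(k)\big).\tag{23}$$

This problem has only one solution in the class given by (22). Let $(\hat m,\hat n)$ be the difference of two solutions, and put $F(k)=\langle\hat n(k),\hat m(-\bar k)\rangle$. This function is analytic in the upper half-plane, and $kF/(k+i)$ lies in $H^1$.

On $I$ we have $F=|\hat n|^2$. On $J$, (12) and (20) bound the entries of $1-R(-k)R(k)$ by $C\mu_i\mu_j$, so $|F|\le C|\hat m(-k)|_k^2$. Hence $F$ is integrable on $\mathbb R$. For every $\tau>0$ the function $kF/(k+i\tau)$ lies in $H^1$ and has integral zero. Letting $\tau\to0$ gives $\int F=0$. But by (21) and (23), ${\rm Re}\,F>0$ at every $k\ne0$ in $I\cup J$ where $\hat m(-k)\neq0$. Thus $\hat m=\hat n=0$.

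The limits $m_\infty$ and $e_\infty$ therefore depend only on $v$. For $v=-\infty$ they are $1$ and $0$. From (15),

$$m_1=i\big(m(i)-1\big)+\frac1{2\pi i}\int\frac{\lambda\,h(\lambda)}{\lambda+i}\,d\lambda+o(1),$$

$$m_\ell=\frac1{2\pi i}\int(-\lambda)^{\ell-1}h(\lambda)\,d\lambda+o(1)\qquad(\ell\ge2).$$

Each integrand contains a factor $\lambda$, so (22) bounds every $m_\ell$, and hence all their $x$-derivatives. Moreover $m_1=\frac i2\int_x^\infty Q$ converges to a limit depending only on $v$. That limit does not change when $x$ is replaced by $x+\xi$ with $0\le\xi\le1$. By the Arzelà–Ascoli theorem all derivatives of $m_1$ tend to zero, which proves (19).

By (8) and (19), $\eta$ and $w$ tend to zero uniformly in the region, with all derivatives. Apply (19) also to the solution transformed by (6), which has the same $q$. We find that $\sigma$ and $u_x$ tend to zero in the same way, and that $s$ is bounded. We also find that

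$$u=\int_x^\infty\big((w-u_x)-w\big)$$

is bounded and converges along each sequence to a limit $\bar u(v)$, with $\bar u(-\infty)=0$. Since this holds for all sequences, $\bar u$ is continuous on $[-\infty,v_0]$.

From $Q_{11}\to0$ we get $\bar u^2=0$. For nilpotent $\bar u$ this is not yet enough, so we use the conservation law for $u$ in (3). Its flux $u_{xx}-\frac12u^3-3\eta\sigma$ tends to zero. Integrate the law between the rays $x=v't$ and $x=v''t$, divide by $t$, and let $t\to-\infty$. This gives

$$\int_{v'}^{v''}\bar u\,dv=v''\bar u(v'')-v'\bar u(v').$$

Hence $d\bar u/dv=0$ for $v\neq0$, and by continuity $\bar u=\bar u(-\infty)=0$. All four fields thus vanish uniformly in the region. The solitons $S_j^-$ are exponentially small there, so (ii) is proved.

For (iii), let $\zeta_1,\zeta_2$ be two generators. Let $p$ be a Schwartz solution of $Ep=0$ with $\int p\,dx=1$, and put $V=\int_x^\infty p$. Let $H$ solve $EH=0$ with $H=V^2$ at $t=0$. Since $E(V^2)=3(p^2)_x$, the fields

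$$\eta=\zeta_1p,\qquad\sigma=\zeta_2p,\qquad u=\zeta_1\zeta_2(V^2-H),\qquad w=\tfrac12u_x\tag{24}$$

solve (3) with Schwartz data. Here $q=0$, which is resonant. Both $V$ and $H$ are initially steps from $1$ to $0$. The Airy kernel and $\int_0^\infty{\rm Ai}=\frac13$ show that $V(0,t)$ and $H(0,t)$ both tend to $\frac13$ as $t\to+\infty$. Therefore

$$u(0,t)\to-\tfrac29\,\zeta_1\zeta_2\neq0 .$$

Every finite sum of solitons (5) tends to zero at $x=0$, so (7) fails. The body of this solution is identically zero, and the failure is caused by the fermions alone.

In conclusion, generic real-bodied Schwartz data for the Inami–Kanno equation resolve, on the whole line and in all Grassmann components, into the supersolitons (5). Their number is the number of bound states of $q$, and their parameters are given by (14) and (18). Setting $u_{-1}=0$ gives the same theorem for the $N=1$ super KdV equation of [1,2], with $\gamma_j^\pm=0$. The proof gives no decay rate in the radiation region. We have also not determined which resonant data resolve, and (24) shows that not all of them do.
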